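\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\mathrm{e}}
\newcommand{\dm}{\mathrm{m}}
\newcommand{\FP}{\underset{B=0}{\mathrm{FP}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tm}{\tilde{\mu}}

\begin{document}

\title{Electromagnetic fields in compact binaries: radiative moments to all orders, tails-of-tails, and 2.5PN tail effects in the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the post-Newtonian wave-generation formalism of Einstein-Maxwell theory in three ways.
(i) We prove that the far-zone logarithms of the metric and of the electromagnetic field can be removed together at every post-Minkowskian order, so that the radiative moments exist at all orders.
(ii) We compute, for all multipoles, the tails and the conversion between gravitational and electromagnetic waves caused by the total charge. We also obtain the electromagnetic tails-of-tails, with their rational constants, for all multipoles of a neutral source and for both dipoles of a charged one. The charge enters the running of the two dipoles with opposite signs.
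(iii) For circular orbits, we derive the relative 1.5PN and 2.5PN terms in the flux and phase of stars with aligned magnetic dipoles, and we complete the flux of charged binaries at 2.5PN order.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave templates for inspiralling binaries rest on post-Newtonian (PN) predictions for the radiated flux~\cite{LRR}. Electromagnetic (EM) fields modify this flux in two situations of current interest. White dwarfs can carry magnetic dipoles large enough to shift the signal of galactic binaries~\cite{Bourgoin}, and charged black holes are a standard test bed for theories with an additional vector field~\cite{Khalil,Julie}. In both cases one must relate the \emph{source} moments, which describe the matter, to the \emph{radiative} moments measured at infinity. This relation is non-linear, because the waves scatter off the field of their own source.

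Henry, Larrouturou and Le Poncin-Lafitte~\cite{HLL} adapted the multipolar-post-Minkowskian (MPM) formalism~\cite{BD86,B98} to Einstein-Maxwell theory. They derived the source moments and the leading tails of the two EM dipoles. Using the dynamics of~\cite{HLL1}, they then obtained the flux and phase of stars with aligned magnetic dipoles at next-to-leading order (NLO). The existence of radiative coordinates at every order, on which the definition of the radiative moments relies, was left as a conjecture. For charged binaries, the 1PN flux~\cite{Khalil,Zhang} was recently extended to 2PN order by Placidi, Grilli, Pegorin and Orselli~\cite{Placidi}. Their work includes the leading tail of the electric dipole, as well as corrections to the gravitational moments sourced by the EM stress-energy tensor. To our knowledge, the EM radiative moments have not been computed beyond the leading dipole tails.

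More is known in general relativity (GR). Radiative coordinates exist at all orders~\cite{B87}, and the tails are known for all multipoles~\cite{BD92,B95}. In harmonic coordinates, the tails-of-tails are known for the lowest moments~\cite{B98tt,FBI}. Their logarithms are known for all multipoles~\cite{GR10,AFS,Almeida} and are governed by the renormalized angular momentum of black-hole perturbation theory~\cite{MST,Ivanov,Chang}. This exponent was recently obtained for Reissner-Nordstr\"om~\cite{Garcia}. It does not determine the rational constants, which depend on the definition of the source moments.

The present work proves the conjecture of~\cite{HLL}, extends the tails to all multipoles, and carries them one order further. The main tool is an exact expression of the source moments as regularized Wronskians, which replaces the non-linear retarded integrals by ordinary differential equations.

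The paper is organized as follows. Sec.~\ref{sec_all} treats the formalism at all orders, and Sec.~\ref{sec_tails} computes the tails and tails-of-tails. Sec.~\ref{sec_appl} applies the results to magnetized and to charged binaries, and Sec.~\ref{sec_ccl} concludes. App.~\ref{app_J} treats the current moments, and App.~\ref{app_E} the electric dipole of a charged source.

\section{Wave generation to all orders}\label{sec_all}

\subsection{Iteration scheme}\label{sec_iter}

Outside the matter,\footnote{We set $G=c=1$ and use Gaussian units, which amounts to $\alpha_\text{EM}=1$ in~\cite{HLL}. The signature is mostly plus, $L=i_1\cdots i_\ell$ is a multi-index, and hats denote symmetric trace-free parts. We write $u=t-r$, $k^\mu=(1,\bm n)$, $\tilde F=F(u)/r$ and $F^{(n)}=\dd^nF/\dd t^n$. Primes are radial derivatives. Finally $\lambda=\ell(\ell+1)$, $H_\ell=\sum_{j\le\ell}1/j$ and $\bar H_\ell=\sum_{j\le\ell}1/j^2$.} the fields $h^{\mu\nu}=\sqrt{-g}g^{\mu\nu}-\eta^{\mu\nu}$ and $A_\mu$ obey
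\begin{equation}
\Box h^{\mu\nu}=\Lambda^{\mu\nu},\quad \Box A_\mu=\Phi_\mu,\quad \partial_\nu h^{\mu\nu}=0,\quad (\eta^{\mu\nu}+h^{\mu\nu})\partial_\mu A_\nu=0,
\end{equation}
with the non-linear sources of Sec.~II\,A of~\cite{HLL}. Up to gauge terms, the linear EM field is
\begin{equation}\label{eq_lin}
A_0=-\sum_{\ell\ge0}\frac{(-)^\ell}{\ell!}\partial_L\tilde E_L,\qquad
A_i=-\sum_{\ell\ge1}\frac{(-)^\ell}{\ell!}\Big[\partial_{L-1}\tilde E^{(1)}_{iL-1}+\frac{\ell}{\ell+1}\varepsilon_{ijk}\partial_{jL-1}\tilde B_{kL-1}\Big].
\end{equation}
The linear $h^{00}$ and $h^{0i}$ are $4A_0$ and $-4A_i$, with $(E_L,B_L)$ replaced by $(I_L,J_L)$. The monopoles are the mass $M$ and the charge $Q$, and we take $I_i=0$. As usual~\cite{BD86}, we consider finitely many smooth moments, constant before some initial time, and treat the post-Minkowskian expansion as a formal series. A term has order $n$ if it contains $n$ moments. We distinguish the total angular momentum $\ell$ of a multipole from the \emph{orbital number} of its Cartesian components, which is the order of the harmonic $\hat n_{L'}$ that they contain.

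At order $n\ge2$, one applies the regularized propagator $\FP\,\Box^{-1}_\text{ret}(r/r_0)^B$ to the source, and adds a homogeneous solution $v$ that restores the gauge conditions. For the metric, $v^{\mu\nu}$ is the standard one, given in Sec.~2.3 of~\cite{LRR}. For $\ell\ge2$ it contains no time antiderivative, and its magnetic-parity part is a $v^{ij}$ of orbital number $\ell-1$.

Let $a_\mu$ be the particular solution for the EM field. Its gauge violation is $\mathcal G=\partial^\mu a_\mu+(h^{\mu\nu}\partial_\mu A_\nu)_{(n)}$. The identity $\nabla^\mu\nabla^\nu F_{\nu\mu}=0$ and the lower-order equations give $\Box\mathcal G=0$. Hence $\mathcal G=\sum_\ell\partial_L\tilde N_L$, which is cancelled by
\begin{equation}\label{eq_v}
v_0=\int_{-\infty}^t\!\dd t\,\tilde N,\qquad v_i=-\sum_{\ell\ge1}\partial_{L-1}\tilde N_{iL-1}.
\end{equation}
For $\ell\ge1$, this is a spatial vector of orbital number $\ell-1$. The matched source and gauge moments of~\cite{HLL} involve only the other components. They are therefore the moments that parametrize our solution.

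\subsection{Existence of radiative coordinates}\label{sec_rad}

We claim that a change of coordinates and of $U(1)$ gauge removes all logarithms from the expansion at $r\to\infty$ with $u$ fixed, at every order $n$ and for every power of $1/r$. Moreover, the leading terms $h^{\mu\nu}\simeq\mathfrak h^{\mu\nu}/r$ and $A_\mu\simeq\mathfrak a_\mu/r$ then satisfy
\begin{equation}\label{eq_transv}
k_\mu\mathfrak h^{\mu\nu}=0,\qquad k^\mu\dot{\mathfrak a}_\mu=0 .
\end{equation}
For $A_\mu=0$ this is Blanchet's theorem~\cite{B87}. Our proof is by induction on $n$ and takes a different route.

\subsubsection{Structure of the harmonic solution}

Consider functions with a term-by-term differentiable expansion
\begin{equation}\label{eq_class}
\sum_{k\ge1}\sum_{p,\ell}\frac{\ln^pr}{r^k}\,\hat n_LF_{kpL}(u),
\end{equation}
where the inner sum is finite and the $F_{kpL}$ are constant in the past. The MPM function class with this behavior is stable under products and derivatives. It also contains the regularized retarded integral of any of its elements that starts at $k=2$~\cite{BD86,B87}. These facts do not depend on the field equations, so our solution has the form~\eqref{eq_class}.

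Each field is the sum of its \emph{stationary part}, equal to its value in the past, and of a part that vanishes in the past. At order $n$, the stationary part is a finite sum of terms in $r^{-k}\ln^pr$ whose total angular momentum $j$ obeys
\begin{equation}\label{eq_count}
j\le k-n .
\end{equation}
This holds for $n=1$. It is preserved by products, and by two derivatives followed by an inverse Laplacian. A stationary gauge violation is harmonic and would require $j\ge k-1$. It thus vanishes for $n\ge2$, and the antiderivatives in $v$ are well defined.

A transformation of order $n$ adds a linear gauge term at that order, and iterated Lie derivatives at higher orders. The transformations used below preserve~\eqref{eq_class} and~\eqref{eq_count}.

\subsubsection{Induction}

The linear fields contain no logarithm, and their time-dependent parts satisfy~\eqref{eq_transv} by the gauge conditions. We apply the transformation generated by
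\begin{equation}\label{eq_xi}
\xi^0=M-2M\ln(r/b),\qquad \xi^i=Mn^i,
\end{equation}
where $b$ is an arbitrary constant. It turns the mass term into $h^{\mu\nu}=-2Mk^\mu k^\nu/r$, which proves the claim for $n=1$.

Assume the claim below some order $n\ge2$. Write the equations at order $n$, without gauge fixing, as $R^\text{lin}_{\mu\nu}=S_{\mu\nu}$ and $\partial^\nu F_{\nu\mu}=S_\mu$. The sources are built from lower orders and contain no logarithm. Only their quadratic terms contribute at order $r^{-2}$. Each of these has two derivatives, acting as $-k_\mu\partial_u$, and $A_\mu$ appears only differentiated. By~\eqref{eq_transv} and $k^\mu k_\mu=0$, any derivative with a contracted index gives zero. Therefore
\begin{equation}\label{eq_null}
S_{\mu\nu}\propto k_\mu k_\nu/r^2+\mathcal O(r^{-3}),\qquad S_\mu=\mathcal O(r^{-3}).
\end{equation}

Let $\phi$ be a Cartesian component of $F_{\mu\nu}$ or of the linearized Riemann tensor at order $n$. The Bianchi identities express $\Box\phi$ as the curl of $S_\mu$, or as the double curl of $S_{\mu\nu}$. As $k_{[\mu}k_{\nu]}=0$, Eq.~\eqref{eq_null} gives $\Box\phi=\mathcal O(r^{-3})$. On the other hand, at leading order
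\begin{equation}\label{eq_box}
\Box\big[r^{-k}\ln^pr\,F(u,\bm n)\big]\simeq2r^{-k-1}\big[(k-1)\ln^pr-p\ln^{p-1}r\big]\dot F .
\end{equation}
The $1/r$ term of $\phi$ thus has no time-dependent logarithm.

Let $D$ differentiate the series~\eqref{eq_class} with respect to the explicit variable $\ln r$. It commutes with $\partial_\mu$ and annihilates the sources. Hence $(Dh_{(n)},DA_{(n)})$ solves the source-free linear equations. We show that it is pure gauge, treating its two parts separately.

Consider first the part that vanishes in the past. Its curvature components $D\phi$ obey $\Box D\phi=0$ and have no $1/r$ term. Applying~\eqref{eq_box} to a would-be leading term, with $k\ge2$, shows that they vanish. Time integrations from the past then give generators that set the components $A_0$ and $\delta g_{0\mu}$ to zero. The remaining components vanish too, since $F_{0i}=R_{0i0j}=0$.

Consider next the stationary part. The electric and magnetic parts of its curvatures are curl-free and divergence-free. They are thus gradients, or Hessians, of decaying harmonic functions. Such functions have $k=j+1$, which~\eqref{eq_count} excludes, so the curvatures vanish again. As $k\ge2$, the generators follow by radial integration from infinity.

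In both cases the generators have the form~\eqref{eq_class}. Take their primitives with respect to $\ln r$, realize the resulting series by smooth functions (Borel's lemma), and subtract the associated gauge terms. The new fields of order $n$ are annihilated by $D$, so they contain no logarithm.

Finally, the $1/r$ part of the field equations reads $k_\mu\ddot{\mathfrak h}^{\mu\nu}_{(n)}=k^\mu\ddot{\mathfrak a}_{(n)\mu}=0$. These coefficients vanish in the past by~\eqref{eq_count}, so~\eqref{eq_transv} follows. This closes the induction.

The transverse parts of $\mathfrak h^{\mu\nu}$ and $\mathfrak a_\mu$ therefore define radiative moments at every order. We denote them by $(U_L,V_L)$ and $(\mathcal E_L,\mathcal B_L)$, the latter being the $(\mathrm Q_L,\mathrm H_L)$ of~\cite{HLL}. At linear order they are the $\ell$th derivatives of the source moments. All generators other than~\eqref{eq_xi} vanish at infinity, so the retarded time is $U=t-r-2M\ln(r/b)$ at all orders.

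\subsection{The source moments as Wronskians}\label{sec_W}

We now read the source moments off the exterior field, in the spirit of the surface integrals of~\cite{BDI}. We take a time dependence $\de^{st}$ with $\mathrm{Re}\,s>0$. The flat radial equation $\psi''=(s^2+\lambda/r^2)\psi$ has a regular and an outgoing solution,
\begin{equation}
\psi^\text{reg}_\ell=r^{\ell+1}\Big[1+\frac{s^2r^2}{2(2\ell+3)}+\dots\Big],\qquad
\psi^\text{out}_\ell=r^{-\ell}[1+\dots]\underset{r\to\infty}{\simeq}\frac{s^\ell\de^{-sr}}{(2\ell-1)!!}.
\end{equation}
The first is even in $s$. Let Pf denote the constant term in an expansion in powers of $r$ and $\ln(r/r_0)$ at $r\to0$, and define
\begin{equation}
\W_\ell[\psi]=\frac{1}{2\ell+1}\,\mathrm{Pf}\big(\psi\,\psi_\ell^{\text{reg}\,\prime}-\psi'\psi_\ell^\text{reg}\big).
\end{equation}
For any outgoing $\phi=\psi(r)\,\hat n_L\de^{st}/r$, we have
\begin{equation}\label{eq_W}
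\phi-\FP\,\Box^{-1}_\text{ret}\big[(r/r_0)^B\,\Box\phi\big]=\W_\ell[\psi]\,\psi^\text{out}_\ell\,\hat n_L\de^{st}/r .
\end{equation}
Indeed, the radial Green function is $-\psi^\text{reg}_\ell(r_<)\psi^\text{out}_\ell(r_>)/(2\ell+1)$, so both radial integrands are derivatives of Wronskians. One then uses $\FP\int_0^r\dd\bar r\,(\bar r/r_0)^BF'(\bar r)=F(r)-\mathrm{Pf}F$.

By~\eqref{eq_W}, $\W$ vanishes on every particular solution of the iteration. It sees only the linear field and the corrections $v$, whose orbital content was given in Sec.~\ref{sec_iter}. When the gauge moments vanish, two rules follow, valid at all orders.
\begin{enumerate}
\item[(a)] The moments $E_L$, $B_L$ and (for $\ell\ge2$) $J_L$ are obtained by applying $\W_\ell$ to $rA_0$, $rA_i$ and $rh^{0i}$ respectively, with the normalization of the linear theory.
\item[(b)] $\W_{\ell+1}$ annihilates the part of orbital number $\ell+1$ of $rA_i$ (electric parity) and of $rh^{ij}$ (magnetic parity).
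\end{enumerate}
In practice, we only need
\begin{equation}\label{eq_Wex}
\W_\ell\Big[r^{-\ell}\Big(c_0+c_1\ln\frac r{r_0}+\frac{c_2}{r^2}\Big)\Big]=c_0-\frac{c_1}{2\ell+1}+\omega_\ell\,s^2c_2,\qquad \omega_\ell=\frac{2\ell+5}{2(2\ell+1)(2\ell+3)} .
\end{equation}
The power $r^{-\ell-1}$ and the powers above $r^{-\ell}$ do not contribute.

\section{Computation of the tails and tails-of-tails}\label{sec_tails}

We compute the terms that are linear in one time-dependent source moment, through second order in $M$ and $Q$. They form a linear perturbation of the Reissner-Nordstr\"om solution. In harmonic coordinates this solution is
\begin{equation}
\dd s^2=-f\dd t^2+\frac{\dd r^2}{f}+R^2\dd\Omega^2,\quad A_0=-\frac QR,\quad R=r+M,\quad f=\frac{r^2-\sigma}{R^2},
\end{equation}
with $\sigma=M^2-Q^2$. Its non-linear terms contain no harmonic piece, so it is the solution that the iteration generates. From now on, ``order'' counts powers of $M$ and $Q$.

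\subsection{Master equations}

Let $Y$ be a spherical harmonic, and $X_B$ the associated magnetic-parity vector harmonic. In the Regge-Wheeler gauge, a magnetic-parity perturbation reads $\delta A_B=Z_eX_B$ and $\delta g_{aB}=\gamma_aX_B$, with
\begin{equation}\label{eq_RW}
\gamma_t=\frac{2f(RZ_g)'}{\sqrt{\lambda-2}},\qquad \gamma_r=\frac{2sRZ_g}{f\sqrt{\lambda-2}}.
\end{equation}
The gauge-invariant doublet $\bm Z^-=(Z_g,Z_e)$ obeys~\cite{Moncrief}
\begin{equation}\label{eq_master}
f(f\bm Z')'=\Big[s^2+f\Big(\frac\lambda{R^2}-\frac\K{R^3}+\frac{4Q^2}{R^4}\Big)\Big]\bm Z,\qquad
\K=\begin{pmatrix}6M&2\sqrt{\lambda-2}\,Q\\2\sqrt{\lambda-2}\,Q&0\end{pmatrix}.
\end{equation}
The sign of the off-diagonal entries is fixed by Maxwell's equation, $(fZ_e')'-s^2Z_e/f=\lambda Z_e/R^2-Q[(\gamma_t/R^2)'-s\gamma_r/R^2]$. For $\ell=1$ only $Z_e$ remains, and it obeys~\eqref{eq_master} with $\K=0$.

For electric parity and $\ell\ge2$, there is a gauge-invariant doublet $\bm Z^+$ that is local in the spatial metric and in the electric field~\cite{Moncrief}. At infinity it gives the amplitudes of the two waves, normalized by their energy flux. It is related to a solution $\bm Z$ of~\eqref{eq_master} by Chandrasekhar's transformation (Chap.~5 of~\cite{Chandra})
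\begin{equation}\label{eq_D}
\bm Z^+=\mathsf D\bm Z,\qquad \mathsf D=1+\frac{2\K f}{\lambda(\lambda-2)}\Big[\partial_r+\frac{\K}{R\,[(\lambda-2)R+\K]}\Big].
\end{equation}
On outgoing waves, $\mathsf D$ tends at infinity to $\mathsf D^+_\infty=1-2s\K/[\lambda(\lambda-2)]$. We also set $\mathsf D^-_\infty=1$.

With $\varpi=\sqrt{(\ell+2)/(\ell-1)}$, the source doublets are
\begin{equation}\label{eq_doublets}
\bm S^-=(2\varpi J_L,\,B_L),\qquad \bm S^+=(\varpi I_L,\,E_L).
\end{equation}
The first follows from~\eqref{eq_lin} and~\eqref{eq_RW}. The second follows from the flux normalization, up to a relative sign that we fix in Sec.~\ref{sec_even}. The radiative doublets $\bm U^\pm$ are formed in the same way from the radiative moments.

\subsection{Reduction to a Coulomb problem}

All matrices in this subsection are functions of $\K$, and can be treated as numbers. Setting $\bm Z=f^{-1/2}\bm\varphi$ turns~\eqref{eq_master} into $\bm\varphi''=V\bm\varphi$. Through second order,
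\begin{equation}\label{eq_V}
V=s^2\Big(1+\frac{4M}r+\frac{8M^2-2Q^2}{r^2}\Big)+\frac\lambda{r^2}-\frac{\K+2M}{r^3}+\frac{(\lambda+1)M^2+M\K+(7-\lambda)Q^2}{r^4}.
\end{equation}
We perform a Liouville transformation~\cite{Olver}, $\varphi=\rho'^{-1/2}\chi(\rho)$ with $\rho=r+\rho_0+\rho_1/r$, and require
\begin{equation}\label{eq_coul}
\frac{\dd^2\chi}{\dd\rho^2}=\Big[s^2+\frac{4Ms^2}\rho+\frac{\hat\ell(\hat\ell+1)}{\rho^2}\Big]\chi,\qquad \hat\ell=\ell+\beta s^2 .
\end{equation}
This corresponds to
\begin{equation}
V=s^2\Big(1+\frac{4M}r\Big)+\frac{\hat\ell(\hat\ell+1)-s^2(4M\rho_0+2\rho_1)}{r^2}-\frac{2\lambda\rho_0}{r^3}+\frac{3\lambda\rho_0^2-(4\lambda-3)\rho_1}{r^4}.
\end{equation}
Comparing with~\eqref{eq_V}, and using $\K^2=6M\K+4(\lambda-2)Q^2$, we find
\begin{subequations}\label{eq_rho}
\begin{align}
\rho_0&=\frac{\K+2M}{2\lambda},\qquad \rho_1=\frac{3\lambda\rho_0^2-(\lambda+1)M^2-M\K+(\lambda-7)Q^2}{4\lambda-3},\\
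\beta&=\frac{(30\lambda^2-10\lambda-6)M^2+(6\lambda+9)M\K-(6\lambda^2+2\lambda+12)Q^2}{\lambda(2\ell+1)(4\lambda-3)}.
\end{align}
\end{subequations}
The eigenvalues of $\hat\ell$ are the renormalized angular momenta studied in~\cite{MST,Garcia}.

The outgoing solution of~\eqref{eq_coul} is the Whittaker function $W_{-2Ms,\hat\ell+1/2}(2s\rho)$. We multiply it by $(2s)^{\hat\ell}r_0^{\hat\ell-\ell}\,\Gamma(\hat\ell+1+2Ms)/\Gamma(2\hat\ell+1)$, so that for small $s\rho$
\begin{equation}
\chi=\rho^{-\ell}\Big(\frac\rho{r_0}\Big)^{\ell-\hat\ell}\Big[1-\frac{2Ms^2\rho}{\ell}-\frac{s^2\rho^2}{2(2\ell-1)}+\mathcal O(s^3)\Big].
\end{equation}
Here and below, $\mathcal O(s^3)$ may include logarithms. Let $\Psi=(f\rho')^{-1/2}\chi$. At infinity, $\Psi\de^{st}$ tends to $\mathsf C\,s^\ell\de^{sU}/(2\ell-1)!!$, where
\begin{equation}\label{eq_C}
\mathsf C=\frac{(2\ell)!}{\ell!}\,\frac{\Gamma(\hat\ell+1+2Ms)}{\Gamma(2\hat\ell+1)}\,\frac{(2sr_0)^{\hat\ell-\ell}}{(2sb)^{2Ms}}\,\de^{-s\rho_0}.
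\end{equation}
This is a matrix version of the tail factors used in GR~\cite{DIN,Ivanov}. In the near zone,
\begin{equation}\label{eq_near}
\Psi=r^{-\ell}\Big[1+\frac{a_1}r+\frac{a_2}{r^2}+s^2\Big(d_0r^2+d_1r+d_2-\beta\ln\frac r{r_0}\Big)+\mathcal O(s^3)\Big].
\end{equation}
To get the coefficients, write $(f\rho')^{-1/2}\rho^k=r^k(1+p_k/r+q_k/r^2)$, so that
\begin{subequations}\label{eq_coefs}
\begin{gather}
p_k=M+k\rho_0,\qquad q_k=\frac{\sigma+\rho_1}2+k(M\rho_0+\rho_1)+\frac{k(k-1)}2\rho_0^2,\\
a_1=p_{-\ell},\qquad a_2=q_{-\ell},\qquad d_0=-\frac1{2(2\ell-1)},\\
d_1=d_0p_{2-\ell}-\frac{2M}\ell,\qquad d_2=d_0q_{2-\ell}-\frac{2M}\ell p_{1-\ell}.
\end{gather}
\end{subequations}

\subsection{Normalization in terms of the source moments}

The MPM solution is outgoing, so $\bm Z^-=\Psi\bm c$ and $\bm Z^+=\mathsf D\Psi\bm c$ for constant doublets $\bm c$. We normalize them so that $\bm c=\bm S^\pm$ in the linear theory. We now show that $\bm S^\pm=(1+s^2\mathsf w^\pm)\bm c$, where $\mathsf w^\pm$ is a quadratic form in $M$ and $Q$ with constant coefficients.

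\subsubsection{Magnetic parity}

The Cartesian components of $rA_i$ are $Z_eX_i$. By rule (a) and Eqs.~\eqref{eq_Wex} and~\eqref{eq_near}, the second row of $\mathsf w^-$ is that of
\begin{equation}\label{eq_wB}
w^B=d_2+\frac\beta{2\ell+1}+\omega_\ell\,a_2 .
\end{equation}
The first row is computed in App.~\ref{app_J}.

\subsubsection{Electric parity for a neutral source}

For $Q=0$ and any $\ell\ge1$, Maxwell's equations are solved by
\begin{equation}
A_0=(f\Psi'-s\zeta)Y,\qquad A_i=\frac{s\Psi}f\,n_iY-\partial_i(\zeta Y),
\end{equation}
where $\Psi$ is taken at $\K=0$. The Lorenz condition reads
\begin{equation}\label{eq_zeta}
\big[(r^2-\sigma)\zeta'\big]'-\big(\lambda+s^2R^2/f\big)\zeta=2sR\Psi .
\end{equation}
At leading order in $s$, its solution is $\zeta=s\,r^{1-\ell}\{\zeta_0+\zeta_1/r+[\zeta_2+\zeta_3\ln(r/r_0)]/r^2\}$, with
\begin{equation}\label{eq_zetas}
\zeta_0=-\frac1{2\ell-1},\qquad \zeta_1=-\frac{a_1+M}\ell,\qquad \zeta_3=-\frac{2(a_2+Ma_1)+\ell(\ell-1)\sigma\zeta_0}{2\ell+1}.
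\end{equation}
The coefficient $\zeta_2$ multiplies a homogeneous solution and is fixed by rule (b). The part of $rA_i$ with orbital number $\ell+1$ is proportional to $\ell\zeta-r\zeta'+sr\Psi/f$, whence
\begin{equation}
(2\ell+1)\zeta_2=\frac{4(\ell+1)}{2\ell+3}\zeta_3-a_2-2Ma_1-2M^2 .
\end{equation}
Here $a_1=\ell M/(\ell+1)$ and $a_2=\ell(\ell+3)M^2/[2(2\ell+3)]$. Rule (a) gives $1+s^2w^E=-\W_\ell[r(f\Psi'-s\zeta)]/\ell$, that is
\begin{equation}\label{eq_wE}
\ell w^E=\ell d_2-2(\ell-1)Md_1+2(\ell-2)M^2d_0+\beta+\zeta_2+\frac{\ell\beta-\zeta_3}{2\ell+1}+(\ell+2)\omega_\ell\,a_2 .
\end{equation}

\subsubsection{Electric parity for a charged source}\label{sec_even}

For $\ell\ge2$ we use time reversal. Call a near-zone expansion \emph{symmetric} if, up to $\mathcal O(s^3)$, it has no $\ln s$, its components $h^{00}$, $h^{ij}$, $A_0$ are even in $s$, and $h^{0i}$, $A_i$ are odd. By dimensional analysis, a term of order $n$ that behaves as $r^p$ has degree $p+\ell+1+n$ in $s$. Regular waves have orbital number at least $\ell-2$, hence degree at least $2\ell-1\ge3$. They cannot spoil symmetry, and in particular the linear field is symmetric.

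Suppose that the field is symmetric below some order. The source at that order is then symmetric, because the field equations are invariant under time reversal. The particular solution obeys the flat radial equation with this source, together with $\W=0$. Both conditions are even in $s$, and they fix its near-zone expansion up to a regular wave. It is therefore symmetric. So is $v$, whose moments are read from the singular terms of the gauge violation without any antiderivative.

By induction, $\bm Z^+$ is even in $s$ and free of $\ln s$ up to $\mathcal O(s^3)$. The same is true of $\mathsf D\Psi$. At order $n$, the coefficient of $r^{-\ell}$ has degree $n$ in $s$. Thus $\bm c$ has no first-order correction, and its second-order correction is $s^2$ times a constant matrix, as announced.

It remains to fix the sign in~\eqref{eq_doublets}. Take a flat-space wave whose Newtonian potential is $Ir^{-\ell-1}Y$ in the near zone. In the Regge-Wheeler gauge, the angular part of the metric is multiplied by $1+\Sigma Y$, where~\cite{Zerilli} $\Sigma=Z'+\lambda Z/(2r)$ and $Z=4I\psi^\text{out}_\ell/[\ell(\ell-1)]$. Let $eY$ be the perturbation of the electric flux per solid angle. At first order in $Q$, Maxwell's equations give $e''-s^2e=\lambda(e-Q\Sigma)/r^2$. The solution with the required symmetry is
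\begin{equation}
e=Q\Big[\frac{\lambda+2}4Z'+\frac\lambda{2r}Z\Big].
\end{equation}
An electric moment $E$ gives $e=(\ell+1)E\psi^\text{out}_\ell$. At infinity, the converted wave is thus that of $E=-(\lambda+2)QsI/[\lambda(\ell-1)]$. This fixes the sign, and independently confirms the magnitude found in~\eqref{eq_first} below.

\subsection{Corrections to the radiative moments}

Collecting the results, we have through second order
\begin{equation}\label{eq_main}
\bm U^\pm=s^\ell\,\mathsf D^\pm_\infty\,\mathsf C\,\big(1-s^2\mathsf w^\pm\big)\,\bm S^\pm .
\end{equation}
With $\mathcal L_b=\ln(2sb)+\gamma_\text{E}$ and $\mathcal L_0=\ln(2sr_0)+\gamma_\text{E}$, Eq.~\eqref{eq_C} expands as
\begin{equation}
\ln\mathsf C=2Ms(H_\ell-\mathcal L_b)-s\rho_0+2M^2s^2\Big(\frac{\pi^2}6-\bar H_\ell\Big)+\beta s^2(\mathcal L_0+H_\ell-2H_{2\ell}).
\end{equation}
We return to the time domain using $s\int_0^\infty\dd\tau\,\de^{-s\tau}\ln^p(\tau/2b)=-\mathcal L_b$ for $p=1$, and $\mathcal L_b^2+\pi^2/6$ for $p=2$. Moments under an integral are evaluated at $U-\tau$.

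\subsubsection{Tails and conversion}

Define $\mathcal T_\kappa[F]=F^{(\ell)}+2M\int_0^\infty\dd\tau\,[\ln(\tau/2b)+\kappa]F^{(\ell+2)}$. Through first order, for all multipoles,
\begin{subequations}\label{eq_first}
\begin{align}
\mathcal E_L&=\mathcal T_{\epsilon_\ell}[E_L]-\frac{\lambda+2}{\lambda(\ell-1)}\,Q\,I_L^{(\ell+1)},&
\mathcal B_L&=\mathcal T_{\epsilon_\ell}[B_L]-\frac{2(\ell+2)}{\lambda}\,Q\,J_L^{(\ell+1)},\\
U_L&=\mathcal T_{\kappa_\ell}[I_L]-\frac{\lambda+2}{\lambda(\ell+2)}\,Q\,E_L^{(\ell+1)},&
V_L&=\mathcal T_{\pi_\ell}[J_L]-\frac{\ell-1}{2\lambda}\,Q\,B_L^{(\ell+1)},
\end{align}
\end{subequations}
where the conversion terms are absent for $\ell=1$, and
\begin{equation}
\epsilon_\ell=H_\ell-\frac1{2\lambda},\qquad \pi_\ell=H_\ell-\frac2\lambda,\qquad \kappa_\ell=\pi_\ell-\frac6{\lambda(\lambda-2)}.
\end{equation}
We recover $\epsilon_1=3/4$ from~\cite{HLL}, and the GR constants $\kappa_\ell$ and $\pi_\ell$ from~\cite{B95}. The conversion terms are instantaneous. Those in $U_L$ and $V_L$ belong to the class of interactions sourced by the EM stress-energy tensor considered in~\cite{Placidi}.

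\subsubsection{Tails-of-tails}

For a neutral source and any $\ell\ge1$, the second-order term is
\begin{equation}\label{eq_second}
\delta\mathcal E_L=2M^2\int_0^\infty\!\dd\tau\Big[\ln^2\frac\tau{2b}+2\epsilon_\ell\ln\frac\tau{2b}-\frac{\beta_\ell}2\ln\frac\tau{2r_0}+c^E_\ell\Big]E_L^{(\ell+3)},
\end{equation}
and likewise for $\delta\mathcal B_L$ with $B_L$ and $c^B_\ell$. Writing $\beta=\beta_\ell M^2$ and $w^{E,B}=w^{E,B}_\ell M^2$, Eqs.~\eqref{eq_rho}, \eqref{eq_wB} and~\eqref{eq_wE} give
\begin{subequations}
\begin{align}
c^{E,B}_\ell&=\epsilon_\ell^2-\bar H_\ell+\frac{\beta_\ell}2(H_\ell-2H_{2\ell})-\frac{w^{E,B}_\ell}2,\qquad
\beta_\ell=\frac{2(15\lambda^2-5\lambda-3)}{\lambda(2\ell+1)(4\lambda-3)},\label{eq_c}\\
w^B_\ell&=\frac1{2\lambda^2}-\frac{2(\ell^2+1)}{\ell\lambda}+\frac{\beta_\ell}{2\ell+1}+\frac1{4\lambda-3}\Big[\frac{\lambda-3}{2\ell-1}-\frac{2\ell(\ell+3)}{(2\ell+1)(2\ell+3)}\Big],\\
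w^E_\ell&=w^B_\ell+\frac{32\ell^3+63\ell^2+8\ell-11}{(\ell+1)(2\ell+1)(4\lambda-3)}.
\end{align}
\end{subequations}
As a check, App.~\ref{app_J} shows that the same method reproduces the known constant of the gravitational current quadrupole.

For a charged source, Eq.~\eqref{eq_main} is fully explicit in the magnetic-parity sector. For $\ell=1$, the $Q^2$ terms are $\beta=-4Q^2/3$, $a_2=0$ and $d_2=Q^2$, so that $w^B=5Q^2/9$. In the electric-parity sector with $\ell\ge2$, Eq.~\eqref{eq_main} gives all hereditary terms, but we have not evaluated $\mathsf w^+$ beyond~\eqref{eq_wE}.

The electric dipole of a charged source needs a separate treatment. The transformation~\eqref{eq_D} is singular at $\ell=1$, where the metric perturbation describes the recoil of the source. We compute it directly in App.~\ref{app_E}. There is no $MQ$ term, by charge conjugation, and the complete dipole tails-of-tails are
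\begin{subequations}\label{eq_dipoles}
\begin{align}
\delta\mathcal E_i&=\int_0^\infty\!\dd\tau\,\Big\{2M^2\Big[\Xi(\tau)-\frac{2041}{450}\Big]-\frac43Q^2\Big[\ln\frac\tau{2r_0}+\frac56\Big]\Big\}E_i^{(4)},\\
\delta\mathcal B_i&=\int_0^\infty\!\dd\tau\,\Big\{2M^2\Big[\Xi(\tau)-\frac{1351}{450}\Big]+\frac43Q^2\Big[\ln\frac\tau{2r_0}+\frac{19}{12}\Big]\Big\}B_i^{(4)},\\
\Xi(\tau)&=\ln^2\frac\tau{2b}+\frac32\ln\frac\tau{2b}-\frac{47}{30}\ln\frac\tau{2r_0}.
\end{align}
\end{subequations}
These are relative 3PN corrections. The radiative moments cannot depend on $r_0$, so in this sector the source dipoles run as
\begin{equation}\label{eq_RG}
\frac{\dd E_i}{\dd\ln r_0}=-\Big(\frac{47}{15}M^2+\frac43Q^2\Big)\ddot E_i,\qquad
\frac{\dd B_i}{\dd\ln r_0}=-\Big(\frac{47}{15}M^2-\frac43Q^2\Big)\ddot B_i .
\end{equation}
The magnetic dipole, like all moments with $\ell\ge2$, runs with the exponent $\hat\ell$, as in GR~\cite{Ivanov}. The electric dipole is an exception: its $Q^2$ term has the opposite sign.

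\section{Application to circular binaries}\label{sec_appl}

We consider two spinless bodies with total mass $m$ and orbital frequency $\omega$. We set $X_A=m_A/m$, $\nu=X_1X_2$ and $\delta=X_1-X_2$.

\subsection{Half-integer PN terms in the flux}

Let $\F_\dm$ be the instantaneous flux, gravitational and EM, emitted at the frequency $\dm\omega$. Through relative 2.5PN order, the half-integer PN terms of the total flux are
\begin{equation}\label{eq_odd}
\F_\text{odd}=2\pi M\omega\sum_{\dm\ge1}\dm\,\F_\dm .
\end{equation}
As in the GR computation at this order~\cite{B96}, the tail integrals are evaluated adiabatically and $M$ includes the binding energy.

To derive~\eqref{eq_odd}, set $s=-\mathrm i\dm\omega$ in~\eqref{eq_main}. The first-order correction is $\pi M\dm\omega$, plus $\mathrm i$ times a real symmetric matrix. The flux is proportional to the squared norm of the doublet, so it is multiplied by $1+2\pi M\dm\omega$. In particular, conversion moves energy between the two kinds of waves without changing their total.

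The other half-integer contributions come from radiation reaction in the source moments and from the remaining quadratic interactions. The latter are local in time or of memory type, see App.~\ref{app_local}. Dimensional analysis and parity show that all of them are odd under time reversal. A circular orbit, with or without aligned dipoles, is invariant under time reversal combined with $\phi\to-\phi$. These terms are therefore in quadrature with the conservative amplitudes, and drop out of the flux at linear order. Their mutual products and the cubic interactions start at relative 3PN order.

\subsection{Stars with aligned magnetic dipoles}

We adopt the model of~\cite{HLL}, with constant dipoles $\mu_A=m^2\tm_A$ normal to the orbital plane. Let $x=(m\omega)^{2/3}$, $\tm_+=\tm_1+\tm_2$, $\tm_-=\tm_2/X_2-\tm_1/X_1$ and $\mathcal P=\tm_1\tm_2/\nu$. We write $\F=\frac{32}5\nu^2x^5\hat\F$. The NLO energy and flux of~\cite{HLL1,HLL} are
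\begin{subequations}\label{eq_input}
\begin{align}
E&=-\frac{m\nu x}2\Big[1-\frac{9+\nu}{12}x+2\mathcal Px^2+\frac{5(5+\nu)}3\mathcal Px^3\Big],\\
\hat\F_\text{NLO}&=1-\Big(\frac{1247}{336}+\frac{35\nu}{12}\Big)x+\Big(\frac{\tm_-^2}{24}-4\mathcal P\Big)x^2\nonumber\\
&\quad+\Big[\Big(\frac{169\nu}6-\frac{755}{168}\Big)\mathcal P+\frac5{12}\delta\tm_+\tm_-+\Big(\frac{19}{32}-\frac{191\nu}{144}\Big)\tm_-^2\Big]x^3 .
\end{align}
\end{subequations}
Only $\dm=1,2,3$ contribute, so $\sum\dm\hat\F_\dm=2\hat\F_\text{NLO}+\hat\F_3-\hat\F_1$. The gravitational modes $(2,1)$, $(3,1)$ and $(3,3)$ of~\cite{HLL} give
\begin{equation}
\hat\F^\text{GW}_3-\hat\F^\text{GW}_1=\frac{85}{64}\delta^2x\,(1-6\mathcal Px^2).
\end{equation}
The EM flux follows from App.~B\,1 of~\cite{HLL}, with the separation $r=m[1-(1-\nu/3)x]/x$:
\begin{equation}
\hat\F^\text{EM}=\frac{\tm_-^2}{24}x^2+\Big[\frac47\tm_+^2+\frac{83}{84}\delta\tm_+\tm_-+\Big(\frac{19}{32}-\frac{1913\nu}{1008}\Big)\tm_-^2\Big]x^3 .
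\end{equation}
Its $\dm=2$ part is needed only at leading order, where flat space suffices. With $r_1=X_2r$, $r_2=-X_1r$ and the Bessel functions $J_\dm$, the two dipoles radiate
\begin{equation}
\F^\text{EM}_\dm=\frac{(\dm\omega)^4}{2\pi}\int\!\dd\Omega\,\sin^2\theta\,\Big[\sum_A\mu_AJ_\dm(\dm\omega r_A\sin\theta)\Big]^2 .
\end{equation}
This gives $\hat\F^\text{EM}_2=\frac47(\tm_++\delta\tm_-)^2x^3$, in agreement with the $\tm_+^2$ term above. By subtraction,
\begin{equation}
\hat\F^\text{EM}_1=\frac{\tm_-^2}{24}x^2+\Big[-\frac{13}{84}\delta\tm_+\tm_-+\Big(\frac5{224}+\frac{391\nu}{1008}\Big)\tm_-^2\Big]x^3 .
\end{equation}
We insert these expressions in~\eqref{eq_odd}, with $M=m(1-\nu x/2-\nu\mathcal Px^3)$. The point-particle part is the known $4\pi x^{3/2}-\pi(\frac{8191}{672}+\frac{583\nu}{24})x^{5/2}$~\cite{B96}. The magnetic part is
\begin{align}\label{eq_Fmag}
\hat\F^\text{mag}_\text{odd}&=\pi\Big(\frac{\tm_-^2}{12}-16\mathcal P\Big)x^{7/2}\nonumber\\
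&\quad+\pi\Big[\Big(\frac{2165\nu}{12}-\frac{11395}{336}\Big)\mathcal P+\frac{83}{42}\delta\tm_+\tm_-+\Big(\frac{261}{112}-\frac{1543\nu}{252}\Big)\tm_-^2\Big]x^{9/2}.
\end{align}
The phase is $\phi=-\int\dd x\,(\omega/\F)\,\dd E/\dd x$. Its half-integer magnetic terms are
\begin{align}\label{eq_phase}
\phi^\text{mag}_\text{odd}=-\frac{\pi}{32\nu}\bigg\{&\Big(100\,\mathcal P-\frac58\tm_-^2\Big)x+\Big[\Big(\frac{49895}{112}-\frac{515\nu}{12}\Big)\mathcal P-\frac{95}{56}\delta\tm_+\tm_-\nonumber\\
&+\Big(\frac{13855\nu}{2688}-\frac{18465}{3584}\Big)\tm_-^2\Big]x^2\bigg\}.
\end{align}
The first term completes the magnetic phase at relative 1.5PN order. The second is the full relative 2.5PN coefficient, which does not depend on the unknown 2PN one.

\subsection{Charged binaries}

Let $\eta_A=q_A/m_A$, $\eta_-=\eta_1-\eta_2$, $\mathcal Z=1-\eta_1\eta_2$ and $\bar x=(\mathcal Zm\omega)^{2/3}$. Define also $\mathcal C=1-2\eta_1\eta_2+X_1\eta_1^2+X_2\eta_2^2$ and $\eta_*=\eta_1X_2^2-\eta_2X_1^2$. In these variables, the 1PN separation and electric dipole~\cite{Placidi} are
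\begin{equation}
r=\frac{\mathcal Zm}{\bar x}\Big[1-\frac{\bar x}3\Big(\frac12-\nu+\frac3{2\mathcal Z}+\frac{\mathcal C}{\mathcal Z^2}\Big)\Big],\qquad
E_i=m\nu\,rn_i\Big[\eta_--\Big(\frac{\eta_-}{\mathcal Z}+\frac{\eta_*}5\Big)\bar x\Big].
\end{equation}
The dipole radiates at $\dm=1$, and the mass and electric quadrupoles at $\dm=2$. The magnetic dipole is constant, and the other moments enter one PN order higher. Thus $\F_1=\nu^2\bar x^4(\frac23\eta_-^2+\mathcal A_1\bar x)/\mathcal Z^2$ and $\F_2=\nu^2\bar x^5\mathcal A_2/\mathcal Z^2$, with
\begin{subequations}
\begin{align}
\mathcal A_1&=-\frac23\eta_-^2\Big(\frac{1-2\nu}3+\frac3{\mathcal Z}+\frac{2\mathcal C}{3\mathcal Z^2}\Big)-\frac4{15}\eta_-\eta_*,\\
\mathcal A_2&=\frac{32}5+\frac85(X_2\eta_1+X_1\eta_2)^2 .
\end{align}
\end{subequations}
Since $M=m(1-\nu\bar x/2)$, Eq.~\eqref{eq_odd} yields
\begin{equation}\label{eq_Fch}
\F_\text{odd}=\frac{2\pi\nu^2\bar x^{11/2}}{\mathcal Z^3}\Big[\frac23\eta_-^2+\Big(\mathcal A_1+2\mathcal A_2-\frac\nu3\eta_-^2\Big)\bar x\Big].
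\end{equation}
The first term is the known dipole tail. The second contains the usual gravitational tail, which survives in the neutral limit, and the new 2.5PN EM terms. Adding~\eqref{eq_Fch} to the integer-order terms of~\cite{Placidi} gives the total flux at infinity through 2.5PN order.

\section{Summary and conclusion}\label{sec_ccl}

We have proved that the MPM solutions of Einstein-Maxwell theory admit radiative coordinates at every order, as conjectured in~\cite{HLL}. Expressing the source moments as regularized Wronskians, we then obtained the tails and conversion terms for all multipoles, Eq.~\eqref{eq_first}. At the next order we derived the EM tails-of-tails for all multipoles of a neutral source, Eq.~\eqref{eq_second}, and for both dipoles of a charged source, Eq.~\eqref{eq_dipoles}. The latter will be needed for the 3PN flux of charged binaries. For circular orbits, we added two PN coefficients to the flux and phase of magnetized binaries, Eqs.~\eqref{eq_Fmag} and~\eqref{eq_phase}, and one to the flux of charged binaries, Eq.~\eqref{eq_Fch}.

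Three limitations should be stated. The all-order result concerns formal series for past-stationary sources, and says nothing about convergence. For $\ell\ge2$, the constant matrix $\mathsf w^+$ is known here only through the EM entry of a neutral source. Finally, the relative 2PN magnetic term requires the dynamics and source moments at that order, and has not been computed. The magnetic phase is therefore complete through relative 1.5PN order, with the 2.5PN coefficient known separately.

\appendix

\section{Current moments and comparison with general relativity}\label{app_J}

Let $\ell\ge2$. Start from~\eqref{eq_RW}, drop the constant factor $2/\sqrt{\lambda-2}$, and perform the transformation $x^i\to x^i+\zeta X^i$. With $\nabla_i$ the covariant derivative on the unit sphere, the perturbation becomes
\begin{subequations}
\begin{align}
h^{0i}&=\Big[\frac{(RZ_g)'}r-\frac{sR^2\zeta}{r^2f}\Big]X_i,\\
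h^{ij}&=2\Big[\zeta'-\frac\zeta r-\frac{sRZ_g}r-\frac\sigma r\Big(\frac\zeta r\Big)'\Big]n_{(i}X_{j)}+\frac{2\zeta}r\nabla_{(i}X_{j)} .
\end{align}
\end{subequations}
The harmonic gauge condition is Eq.~\eqref{eq_zeta} with $Z_g$ in place of $\Psi$, so~\eqref{eq_zetas} holds as a matrix equation. The part of $rh^{ij}$ with orbital number $\ell+1$ is proportional to $\ell\zeta-r\zeta'+sRZ_g+\sigma(\zeta/r)'$. Setting $\bar a_2=a_2+Ma_1$, rule (b) gives
\begin{equation}
(2\ell+1)\zeta_2=\frac{4(\ell+1)}{2\ell+3}\zeta_3-\bar a_2+\ell\sigma\zeta_0 .
\end{equation}
By rule (a), the first row of $\mathsf w^-$ is that of the matrix $w^J$ given by
\begin{align}
(\ell-1)w^J&=(\ell-1)(d_2+Md_1)+\beta+\frac{(\ell-1)\beta-\zeta_3}{2\ell+1}+(\ell+1)\omega_\ell\,\bar a_2\nonumber\\
&\quad+\zeta_2+4M\zeta_1+(6M^2+\sigma)\zeta_0 .
\end{align}

Take $\ell=2$, $Q=0$ and $M=1$, so that $\K=6$. We find
\begin{gather}
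\rho_0=\tfrac23,\quad\rho_1=-\tfrac5{21},\quad\beta=\tfrac{214}{105},\quad a_1=-\tfrac13,\quad a_2=\tfrac67,\quad d_1=-\tfrac76,\quad d_2=-\tfrac{25}{63},\nonumber\\
\zeta_0=\zeta_1=-\tfrac13,\quad\zeta_3=-\tfrac8{105},\quad\zeta_2=-\tfrac{971}{3675},\quad w^J=-\tfrac{31216}{11025}.
\end{gather}
Eq.~\eqref{eq_c}, with $\pi_2=7/6$ in place of $\epsilon_\ell$, gives the constant $-13127/11025$. This is the value obtained in~\cite{FBI} by integrating the cubic source.

\section{Direct computation of non-linear interactions}\label{app_E}

With $i_\ell$ the modified spherical Bessel function, we use the integral
\begin{equation}\label{eq_I}
\mathcal I_\ell(a)=\int_0^\infty\!\dd y\,y^{a-1}\de^{-y}i_\ell(y)=\frac{\Gamma(\ell+a)\Gamma(1-a)}{2^a\,\Gamma(\ell+2-a)},
\end{equation}
continued analytically in $a$.

\subsection{The interaction $Q^2\times E_i$}

We may set $M=0$. Let $y=sr$, $N=n_iE_i$ and $E^\perp_i=E_i-Nn_i$. In units of $4Q\de^{-y}/r^5$, the cross term $Q\times E_i$ of the EM stress-energy tensor gives
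\begin{gather}
\Lambda^{00}=2(1+y)N,\qquad \Lambda^{0i}=y(1+y)E_i^\perp,\nonumber\\
\Lambda^{ij}=2(1+y)N(\delta_{ij}-2n_{ij})+2(1+y+y^2)\,n_{(i}E^\perp_{j)} .
\end{gather}
In units of $Q\de^{-y}/r^3$, the outgoing solution with $\W=0$ is
\begin{gather}
u^{00}=2(1+y+y^2)N,\qquad u^{0i}=y(1+y)(E_i+Nn_i),\nonumber\\
u^{ij}=4\big(1+y+\tfrac13y^2\big)Nn_{ij}+\tfrac43y^2N\delta_{ij}-2\big(1+y+\tfrac53y^2\big)n_{(i}E_{j)} .
\end{gather}
Its divergence is $\partial_\nu u^{0\nu}=0$ and $\partial_\nu u^{i\nu}=\frac83Q\tilde E_i^{(3)}$. The standard correction is then $v^{00}=\frac83Q\,\partial_i\tilde E^{(1)}_i$ and $v^{0i}=-\frac83Q\tilde E^{(2)}_i$.

The cubic source couples $u+v$ to the Coulomb field. It also couples the static metric, $h^{00}=Q^2/r^2$ and $h^{ij}=Q^2n_{ij}/r^2$, to the dipole wave. Only terms linear in $h$ are needed, so $\Phi^\nu=-\partial^\nu\Theta-\partial_\mu P^{\mu\nu}$ with
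\begin{equation}
\Theta=h^{\alpha\beta}\partial_\alpha A_\beta,\qquad P^{\mu\nu}=h^{\mu\alpha}F_\alpha{}^\nu+h^{\nu\alpha}F^\mu{}_\alpha-\tfrac12h^\alpha{}_\alpha F^{\mu\nu}.
\end{equation}
In units of $Q^2\de^{-y}/r^5$, the two couplings add up to
\begin{equation}
\Theta=-\tfrac83y^2N,\quad P^{i0}=\tfrac43(y^2-y)Nn_i+\tfrac23y^2E_i^\perp,\quad P^{ij}=-\tfrac83y^2(n_iE_j-n_jE_i).
\end{equation}
In units of $Q^2\de^{-y}/r^6$, we get $\Phi^0=-\frac43(2y-y^2+y^3)N$, and the part of $\Phi^i$ with orbital number 2 is $\frac23(y^3-2y^2)\hat n_{ij}E_j$.

This source falls off at least as $r^{-3}$, so the $1/r$ part of its retarded integral is a linear wave. Its electric dipole is given by the source-moment formula of~\cite{HLL}, applied to the current $-\Phi^\nu/4\pi$. The correction~\eqref{eq_v} does not affect it. Hence
\begin{align}
\delta\mathcal E_i&=-\frac1{4\pi}\,\FP\int\!\dd^3x\,\Big(\frac r{r_0}\Big)^B\Big[3\,i_1(y)\,n_i\Phi^0-\frac92\,i_2(y)\,\hat n_{ij}\Phi^j\Big]\nonumber\\
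&=\frac43Q^2s^3E_i\,\FP\,(sr_0)^{-B}\Big[2\mathcal I_1(B-2)-\mathcal I_1(B-1)+\mathcal I_1(B)+\tfrac12\mathcal I_2(B)-\mathcal I_2(B-1)\Big].
\end{align}
The finite parts of the five integrals are, in order, $\frac13\mathcal L_0-\frac{19}{36}$, $-\frac13\mathcal L_0+\frac5{18}$, $\frac12$, $\frac16$ and $\frac1{12}$. Therefore $\delta\mathcal E_i=\frac43Q^2s^3(\mathcal L_0-\frac56)E_i$, which is the $Q^2$ term of~\eqref{eq_dipoles}.

The same method can be applied to the magnetic dipole. Expanding~\eqref{eq_master} to order $Q^2$ gives the relative correction $Q^2s^2\,\FP\,(sr_0)^{-B}[4\mathcal I_1(B-1)+2\mathcal I_1(B)]=Q^2s^2(\frac{19}9-\frac43\mathcal L_0)$. This agrees with the Wronskian computation.

\subsection{Locality of the other quadratic interactions}\label{app_local}

We check that the classification of quadratic terms found in GR~\cite{BD92} carries over. Any quadratic source is a sum of products of derivatives of two retarded waves. By the contraction argument leading to~\eqref{eq_null}, its $r^{-2}$ part consists of the mass terms and of a term proportional to $k^\mu k^\nu$. These produce the tails and the gravitational memory.

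A source term $r^{-k}\hat n_L\de^{su}$ with $k\ge3$, where $s$ is the total frequency, contributes to the $1/r$ field in proportion to $s^{k-3}(sr_0)^{-B}\mathcal I_\ell(B+3-k)$. The sum over $k$ is local in time unless a pole at $B=0$ survives. The residue is the coefficient of $\dd r/r$, near $r=0$, in the integral of the source against a regular wave.

Expand each of the two retarded waves into polynomials and derivatives of odd powers $r^{2j-1}$, with $j\ge0$. After angular integration, two factors of the same kind give only even powers of $r$. A mixed term is an $a$th derivative of $r^{2j-1}$ times a polynomial of degree $d$. It scales as $r^{-3}$ only if $a=d+2j+2$. The first factor then contains only harmonics of order at least $a-2j=d+2$, so the angular integral vanishes. There is thus no pole, and these terms are instantaneous.

\end{document}
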